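# The number of n-ary quasigroups of every even order: sharp logarithmic asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q(n,k)$ be the number of $n$-ary quasigroups (Latin $n$-cubes) of order $k$. Krotov and Potapov found the asymptotics of $Q(n,4)$. For larger fixed orders, even the asymptotics of $\log Q(n,k)$ has been open. We prove that
$$\log_2 Q(n,k)=(k/2)^n\bigl(1+O(e^{-c_kn})\bigr),\qquad c_k>0,$$
for every even $k\ge4$. For every $k\ge 3$ we show that $\log_2Q(n,k)/(k/2)^n$ converges, and we identify the limit as a packing density. We also describe the local structure of almost all quasigroups of a given even order.

## 1. Introduction

Let $\Sigma$ be a set of $k\ge3$ symbols. An *$n$-ary quasigroup of order $k$* is a map $f:\Sigma^n\to\Sigma$ that is bijective in each argument when the other arguments are fixed. Throughout, $k$ is fixed, $n\to\infty$, $\log=\log_2$, and $[n]=\{1,\dots,n\}$.

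### Previous results

Krotov and Potapov [1] (full proofs in [2]) showed that
$$Q(n,4)=3^{n+1}2^{2^n+1}(1+o(1)),$$
and that almost all quasigroups of order 4 are semilinear. They later classified the quasigroups of order 4 [3] and derived an exact recurrence for $Q(n,4)$ [4]. So order 4 is settled, and the remaining problem is to go beyond it.

For $k\ge5$, the bounds recorded in [4] include
$$\log Q(n,k)\le C_k(k-2)^n,\qquad 
\log Q(n,k)\ge\begin{cases}(k/2)^n,&k\text{ even},\\[2pt] \bigl((k-1)(k-3)/4\bigr)^{n/2},&k\text{ odd}.\end{cases}$$
The lower bound for even $k$ is due to Krotov, Potapov and Sokolova [5], who also proved $\log Q(n,5)\ge 3^{n/3}-O(1)$. Problem 2 of [4] asks, in particular, whether $\lim_n n^{-1}\log\log Q(n,k)\le\log(k/2)$.

A better upper bound is implicit in the work of Linial and Luria [6], who studied fixed $n$ and growing $k$. They proved that $\log Q(n,k)\le k^nF(n,k)$, where
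$$F(0,a)=\log a,\qquad F(n,a)=\frac1a\sum_{b=1}^aF(n-1,b).$$
We have $(a-1)-\binom{a-1}2\le\log a\le a-1$. The averaging operator multiplies the function $a-1$ by $1/2$ and the function $\binom{a-1}{2}$ by $1/3$. Hence their theorem gives
$$\log Q(n,k)\le(k-1)(k/2)^n, \tag{1}$$
and their bound $k^nF(n,k)$ is asymptotic to the right side of (1).

I have not seen (1) stated, although it already gives the inequality asked for in [4], with $\limsup$ in place of $\lim$. I regard (1) as the best previously known upper bound. For even $k$ it leaves a factor $k-1$ in the exponent of $Q(n,k)$.

### New results

The main theorem removes this factor.

**Theorem 1.** *For every $k\ge3$ there is $c_k>0$ such that, for all large $n$,*
$$\log Q(n,k)\le (k/2)^n(1+e^{-c_kn}).$$
*Consequently, for every even $k\ge 4$,*
$$\log Q(n,k)=(k/2)^n\bigl(1+O(e^{-c_kn})\bigr).$$

A *subcube* of $f$ is a product $B_1\times\dots\times B_n\subseteq\Sigma^n$, with all $|B_i|=2$, on which $f$ takes only two values. Let $D(f)$ be the largest number of pairwise disjoint subcubes of $f$, and put $D(n,k)=\max_fD(f)$. The two values can be exchanged independently on disjoint subcubes, so
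$$D(n,k)\le\log Q(n,k). \tag{2}$$
The next theorem shows that (2) is tight up to $o((k/2)^n)$ for every order.

**Theorem 2.** *For every $k\ge3$ the following limits exist and are equal:*
$$\delta_k:=\lim_{n\to\infty}\frac{\log Q(n,k)}{(k/2)^n}=\lim_{n\to\infty}\frac{D(n,k)}{(k/2)^n}.$$
*Moreover, $\delta_k=1$ for even $k$, $\delta_k\le1-1/k$ for odd $k$, and $\delta_5=0$.*

A *$j$-retract* of $f$ is a $j$-ary quasigroup obtained by fixing $n-j$ arguments. We count retracts with multiplicity, so there are $\binom njk^{n-j}$ of them. A quasigroup is *tiled* if its domain can be partitioned into subcubes. Semilinear quasigroups of order 4 are tiled, so the following is a local counterpart of the structural result of [1, 2].

**Theorem 3.** *For every even $k\ge4$ there is $c'>0$ with the following property. If $1\le j\le c'n$, then with probability $1-o(1)$, all but an $e^{-c'n}$ fraction of the $j$-retracts of a uniformly random $n$-ary quasigroup of order $k$ are tiled.*

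We do not obtain the asymptotics of $Q(n,k)$ itself for $k\ge5$, nor the growth rate of $\log Q(n,k)$ for odd $k\ge5$.

All three theorems follow from one inequality. Let $q_j(f)\in[0,1]$ be the average of $D(g)/(k/2)^j$ over the $j$-retracts $g$ of $f$.

**Theorem 4.** *Let $k\ge3$ and $0<\eta\le1/2$. There is $c=c(k,\eta)\in(0,1/2)$ such that, for all large $n$ and all $1\le j\le cn$,*
$$\sum_f 2^{-(k/2)^n\left(\eta+(1-\eta)q_j(f)+e^{-cn}\right)}\le1,$$
*where the sum is over all $n$-ary quasigroups of order $k$.*

### Method

We guess the quasigroup layer by layer in a random lexicographic order. This order comes from Linial and Luria [6], following Radhakrishnan [7]. In almost every layer, what remains to be guessed is one binary choice for each of certain connected components. The same reduction to components underlies the extension lemma [4, Lemma 1].

Paying one bit for every component would essentially reproduce (1). The factor $k-1$ arises because a cell can belong to $k-1$ different small components, depending on the order.

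The new ingredient is that overlapping components are almost free to guess. A small component consists largely of high-dimensional subcubes of retracts. If a cell lies in a second such subcube, then a large face of that subcube has usually been revealed already, and it predicts the value in the cell. We show that these predictions are rarely wrong. We therefore pay only for an essentially disjoint family of subcubes.

Besides elementary properties of entropy, we use Hoeffding's inequality [8]: if $X$ is binomial or hypergeometric with $N$ trials, then $\Pr(X\le \mathbb EX-a)\le e^{-2a^2/N}$ for $a\ge0$.

## 2. Codes, boxes and closed sets

Let $V=\Sigma^{\{0,1,\dots,n\}}$, with the Hamming distance. An *$i$-line* is a set of $k$ points that agree outside coordinate $i$. Identify $f$ with its *code*
$$C=\{(f(x_1,\dots,x_n),x_1,\dots,x_n)\}\subseteq V.$$
The codes are exactly the sets that meet every line once.

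For a non-codeword $y$, let $\pi_i(y)$ be the $i$-th coordinate of the codeword on the $i$-line through $y$. Let $x(y)$ be the codeword on the $0$-line through $y$. Two distinct non-codewords on the same $0$-line are *siblings*. Since no line contains two codewords, we have:

**(F)** If $y\ne y'$ are non-codewords on a common $i'$-line and $i\neq i'$, then $y_i$, $\pi_i(y)$ and $\pi_i(y')$ are three distinct symbols.

For nonempty $S\subseteq\{0,\dots,n\}$, an *$S$-box* is a product set in $V$ whose sides have size 2 in the coordinates of $S$ and size 1 elsewhere. It is a copy of the binary cube of dimension $|S|$, so it has edges, faces and two parity classes.

A box is *full* if each of its edges contains a codeword. Equivalently, its codewords form one parity class. Faces of full boxes are full. A non-codeword $y$ lies in at most one full $S$-box, because the sides must be $\{y_i,\pi_i(y)\}$ for $i\in S$.

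For $I\subseteq[n]$, write $I^0=I\cup\{0\}$. A non-codeword is *$I$-good* if it lies in a full $I^0$-box. For nonempty $I$, full $I^0$-boxes correspond to the subcubes of the retracts whose set of free arguments is $I$. The codewords of the box correspond to the cells of the subcube.

A nonempty set $K\subseteq V$ is *$S$-closed* if its points agree outside $S$ and every $i$-line with $i\in S$ meets $K$ in 0 or 2 points. The next lemma is standard in the theory of Latin trades.

**Lemma 5.** *An $S$-closed set has at least $2^{|S|}$ points. If it is not an $S$-box, it has at least $\frac32\cdot2^{|S|}$ points.*

*Proof.* Every coordinate $i\in S$ takes at least two values on the set. Every nonempty slice obtained by fixing coordinate $i$ is $(S\setminus\{i\})$-closed. The first claim follows by induction.

If every coordinate in $S$ takes exactly two values, the set lies in an $S$-box, and so equals it. Otherwise some coordinate gives at least three slices, each of size at least $2^{|S|-1}$. ∎

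**Lemma 6.** *Let $t$ be a positive integer and $L=3t$. Let $M\subseteq[n]$ be the disjoint union of $\ell$-sets $I_1,\dots,I_L$, and put $m=L\ell$. Let $K$ be $M^0$-closed, with $|K|\le t\,2^{m+1}$. For $z\in K$, let $K_h(z)$ be the set of points of $K$ that agree with $z$ outside $I_h^0$. Then*
$$\frac1L\sum_{h=1}^L\bigl|\{z\in K: K_h(z)\text{ is an $I_h^0$-box}\}\bigr|\ge2^{m+1}.$$

*Proof.* Write $|K|=s2^{m+1}$, so that $1\le s\le t$. Let $Z$ be uniform on $K$, and let $p_h$ be the probability that $K_h(Z)$ is not a box.

Deleting coordinate 0 is a two-to-one map on $K$. Thus $Z_M$ is uniform on $s2^m$ values. Given $Z_{M\setminus I_h}$, the variable $Z_{I_h}$ is uniform on $|K_h(Z)|/2$ values. The set $K_h(Z)$ is $I_h^0$-closed. The chain rule for entropy and Lemma 5 now give
$$m+\log s=H(Z_M)\ge\sum_hH(Z_{I_h}\mid Z_{M\setminus I_h})\ge m+\log(3/2)\sum_hp_h.$$
Since $3\ln(3/2)>1$,
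$$\frac1L\sum_hp_h\le\frac{\ln s}{t}\le\frac{s-1}{s}.$$
The average in the statement is therefore at least $|K|/s=2^{m+1}$. ∎

## 3. Predicting codewords from earlier layers

Sections 3 and 4 prove Theorem 4. Put
$$t=\lceil k/\eta\rceil,\quad L=3t,\quad d=\Bigl\lfloor\frac{n}{1000L\ln(3k)}\Bigr\rfloor,\quad \ell=100d,\quad m=L\ell,\quad r=n-m,$$
$$\varepsilon=e^{-d/6},\qquad\sigma=\sqrt\varepsilon,\qquad \Lambda=(k/2)^n,\qquad c=\frac1{25000L\ln(3k)}.$$
Let $n$ be large and $1\le j\le cn$. Then
$$d\ge2,\qquad j\le d/20,\qquad r\ge0.9n,\qquad(3k)^m\le e^{n/10},\qquad(5/6)^d\le\varepsilon. \tag{3}$$

### The random order

Let $\omega$ consist of the following random choices, which do not depend on any code.

* The *blocks*: a uniformly random sequence of disjoint $\ell$-sets $I_1,\dots,I_L\subseteq[n]$, together with uniformly random $j$-subsets $J_h\subseteq I_h$.
* Uniformly random linear orders $<_1,\dots,<_n$ on $\Sigma$, independent of each other and of the blocks.

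Put $M=\bigcup_hI_h$ and $R=[n]\setminus M$, so $|R|=r$. A *layer* is a subset of $V$ obtained by fixing the coordinates in $R$. Order the layers lexicographically, using $<_i$ in coordinate $i$. Decreasing one or more $R$-coordinates of a point moves it to an earlier layer.

Fix a code $C$. A point is *available* if no codeword can be obtained from it by decreasing a single coordinate in $R$. All codewords are available. An available non-codeword is a *survivor*.

A non-codeword $y$ survives exactly when $y_i<_i\pi_i(y)$ for all $i\in R$. Hence
$$\Pr(y\text{ survives}\mid\text{blocks})=2^{-r}. \tag{4}$$
Write $\Pr_y$ for probability conditioned on the survival of $y$. By (4), this conditioning does not change the distribution of the blocks. Under $\Pr_y$ and given the blocks, the orders remain independent. For $i\in R$ and a symbol $a\ne y_i$,
$$\Pr\nolimits_y(a<_iy_i\mid\text{blocks})=\begin{cases}1/3,&a\ne\pi_i(y),\\0,&a=\pi_i(y).\end{cases} \tag{5}$$

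### Marks

Let $W\subseteq[n]$ have size $d$. A *$W$-witness* for a point $z$ is a $W$-box containing $z$ in which every point at positive even distance from $z$ is a codeword. The witness is *visible* if $W\subseteq R$ and, for every $i\in W$, the symbol $z_i$ is the larger element of the $i$-th side.

Call $z$ *marked* if it has a visible $W$-witness for at least $5^{-d}\binom nd$ sets $W$.

Whether a point is available, and whether it is marked, depend only on $\omega$ and on the codewords in earlier layers. We treat a mark as a prediction that the point is a codeword. The next lemma shows that false predictions are rare.

**Lemma 7.** $\displaystyle\sum_{y\notin C}\Pr\nolimits_y(y\text{ is marked})\le4k^{n+2}\varepsilon.$

*Proof.* Fix $W$ and $i\in W$. We count the pairs $(y,B)$ in which $y\notin C$ and $B$ is a $W$-witness for $y$.

Let $B'$ be the $(W\setminus\{i\})$-face of $B$ that does not contain $y$. This face is full. Each full $(W\setminus\{i\})$-box has $2^{d-2}$ non-codewords, and no two such boxes share a non-codeword. So there are at most $k^{n+1}2^{2-d}$ choices for $B'$.

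Given $B'$, there are at most $k$ choices for $B$. Then $y$ is determined: it is the only non-codeword in the parity class of $B$ that contains $B'\cap C$. Hence there are at most $4k^{n+2}2^{-d}$ pairs.

By (5), a given witness for $y$ is visible with $\Pr_y$-probability at most $3^{-d}$. Apply Markov's inequality to the number of visible witnesses for $y$, and sum over $y$. The sum in the statement is at most
$$5^d\cdot3^{-d}\cdot4k^{n+2}2^{-d}\le4k^{n+2}\varepsilon.\qquad∎$$

Call a non-codeword *dirty* if it has a sibling that is $I_h$-good for some $h$, and *clean* otherwise. This depends on the blocks but not on the orders. The next lemma shows that overlaps nearly always produce a correct prediction.

**Lemma 8.** *For every $y\notin C$,*
$$\Pr\nolimits_y\bigl(y\text{ is dirty and }x(y)\text{ is unmarked}\bigr)\le2kL\varepsilon.$$

*Proof.* Put $x=x(y)$ and fix a sibling $y'$ of $y$. Let $\mathcal I$ be the family of $\ell$-sets $I\subseteq[n]$ for which $y'$ is $I$-good, and put $\beta=|\mathcal I|/\binom n\ell$. There are fewer than $k$ siblings, so it suffices to show that
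$$\Pr\nolimits_y(\text{some }I_h\in\mathcal I,\text{ and }x\text{ is unmarked})\le2L\varepsilon.$$
If $\beta<2\varepsilon$, this follows from the union bound over $h$. So assume $\beta\ge2\varepsilon$. We show that $\Pr_y(x\text{ is unmarked})\le4\varepsilon$, which is enough.

Let
$$T=\{i\in R:\pi_i(y')<_iy_i\}.$$
By (F) and (5), given $R$, each $i\in R$ belongs to $T$ independently with probability $1/3$. Thus $|T|$ is binomial with mean $r/3\ge0.3n$. Since $R$ is a uniform $r$-set, $T$ is a uniform subset of $[n]$ given its size.

Fix an $\ell$-set $I$. Apply Hoeffding's inequality first to the event $|T|<0.28n$, and then to $|I\cap T|$ given $|T|\ge 0.28n$. This gives
$$\Pr\nolimits_y(|I\cap T|<25d)\le e^{-0.0008n}+e^{-0.18d}\le2\varepsilon.$$
By Markov's inequality, with probability at least $1-4\varepsilon$, at least half of the sets $I\in\mathcal I$ satisfy $|I\cap T|\ge25d$. We claim that $x$ is marked whenever this happens.

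Choose a uniform $\ell$-set $I\subseteq[n]$, and then a uniform $d$-set $W\subseteq I$. Then $W$ is a uniform $d$-subset of $[n]$. The probability that $I\in\mathcal I$ and $W\subseteq T$ is at least
$$\frac\beta2\cdot\frac{\binom{25d}d}{\binom{100d}d}\ge\varepsilon\,(0.24)^d\ge5^{-d},$$
where the last step uses (3).

For such $I$ and $W$, the full $I^0$-box through $y'$ contains $x$. Its $W$-face through $x$ is a $W$-witness for $x$, with sides $\{y_i,\pi_i(y')\}$ for $i\in W$. This witness is visible, because $W\subseteq T$ and $x_i=y_i$ for $i\in W$. Hence $x$ is marked. ∎

## 4. Proof of Theorem 4

### Components of a layer

A layer is *crowded* if some line inside it contains at least three available points.

In an uncrowded layer, form a graph on the available points by joining two of them when they lie on a common line. Each line of the layer contains one or two available points, exactly one of which is a codeword. So every edge joins a codeword to a survivor. Each component is therefore bipartite, and its codewords form one of its two *parts*.

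Suppose a component contains a point that is the only available point on some line of the layer. That point is a codeword, and this determines which part consists of codewords.

All other components are $M^0$-closed. We call them *free*. For a free component $K$, put $K^+=K\cap C$ and $K^-=K\setminus C$. The map $y\mapsto x(y)$ is a bijection from $K^-$ to $K^+$. By Lemma 5,
$$|K^+|=|K^-|\ge2^m. \tag{6}$$
Call a part of a free component *heavy* if more than a $\sigma$ fraction of its points are marked.

### The guessing procedure

Given $\omega$, the following randomized procedure builds a subset of $V$ layer by layer. If the set built so far is not the restriction of a code to the layers processed, it stops without output. Otherwise it computes the available and marked points of the next layer from the set built so far, and proceeds as follows.

1. In a crowded layer, it chooses a uniformly random subset of the layer.
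2. In an uncrowded layer, it chooses the forced part of each non-free component.
3. In an uncrowded layer, it also chooses one part of each free component, independently. If exactly one part is heavy, it chooses that part with probability $1-2^{-n}$. Otherwise it tosses a fair coin.

Let $p_\omega(C)$ be the probability that the output is $C$. Then $p_\omega(C)>0$ for every code $C$, and $\sum_Cp_\omega(C)\le1$. By Jensen's inequality,
$$\sum_C2^{\,\mathbb E_\omega\log p_\omega(C)}\le\sum_C\mathbb E_\omega\, p_\omega(C)\le1.$$
It therefore suffices to prove, for each quasigroup $f$ with code $C$, that
$$\mathbb E_\omega[-\log p_\omega(C)]\le\Lambda\bigl(\eta+(1-\eta)q_j(f)+e^{-cn}\bigr). \tag{7}$$

Fix $f$ and $C$. The *cost* of a choice is minus the logarithm of the probability of making it correctly, given that all earlier layers are correct. Then $-\log p_\omega(C)$ is the total cost of the crowded layers and the free components.

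### Crowded layers

A crowded layer costs $k^{m+1}$, and it contains two survivors on a common line. Given the blocks, there are at most $(m+1)k^{n+2}$ pairs of non-codewords lying on a common line inside a layer. By (F), both points of such a pair survive with probability $3^{-r}$.

By (3), the expected cost of the crowded layers is at most
$$(m+1)k^{n+m+3}3^{-r}=(m+1)k^3(3k)^m(2/3)^n\Lambda\le nk^3e^{-0.3n}\Lambda. \tag{8}$$

### Free components

We divide the free components into four types. We repeatedly use (4), (6) and the identity $k^n2^{-r}2^{-m}=\Lambda$.

**Type (a): $K^-$ is heavy.** The component costs at most $n$ and contains at least $\sigma2^m$ marked survivors. By Lemma 7, the expected total cost of this type is at most
$$n\cdot\frac{2^{-r}\cdot4k^{n+2}\varepsilon}{\sigma2^m}=4nk^2\sigma\Lambda. \tag{9}$$

**Type (b): $K^+$ is heavy and $K^-$ is not.** The component costs $-\log(1-2^{-n})\le2^{1-n}$ and contains at least $2^m$ survivors. The expected number of survivors is at most $k^{n+1}2^{-r}$. So the expected total cost is at most
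$$k2^{1-n}\Lambda. \tag{10}$$

**Type (c): neither part is heavy, and more than $2\sigma|K^-|$ points of $K^-$ are dirty.** The component costs 1. Since $K^+$ is not heavy, $K^-$ contains at least $\sigma2^m$ dirty survivors $y$ for which $x(y)$ is unmarked. By Lemma 8, the expected total cost is at most
$$\frac{k^{n+1}2^{-r}\cdot2kL\varepsilon}{\sigma2^m}=2k^2L\sigma\Lambda. \tag{11}$$

**Type (d): neither part is heavy, and at most $2\sigma|K^-|$ points of $K^-$ are dirty.** The component costs 1. These components give the main term, and we count them using weights.

### Counting components of type (d)

Call a non-codeword $y$ *$h$-perfect* if both of the following hold:

* $y$ lies in a full $I_h^0$-box;
* all $2^j$ non-codewords in the $J_h^0$-face of that box through $y$ are clean.

In particular, an $h$-perfect point is clean, and all its siblings are dirty. Define
$$w_h(y)=\begin{cases}1,&y\text{ is $h$-perfect},\\1/t,&y\text{ is clean but not $h$-perfect},\\0,&y\text{ is dirty},\end{cases}\qquad w(y)=\frac1L\sum_{h=1}^Lw_h(y).$$
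These weights depend on the blocks but not on the orders.

**Claim 1.** $\displaystyle\mathbb E\sum_{y\text{ survivor}}w(y)\le2^{-r}k^n\bigl(\eta+(1-\eta)q_j(f)\bigr).$

*Proof.* Fix the blocks and $h$. Let $a_h$ be the fraction of the $k^n$ $0$-lines that contain an $h$-perfect point. Each such line has total $w_h$-weight exactly 1. Every other $0$-line has weight at most $(k-1)/t\le\eta$. Thus
$$\sum_{y\notin C}w_h(y)\le k^n\bigl(\eta+(1-\eta)a_h\bigr).$$

Consider the full $J_h^0$-boxes through the $h$-perfect points. By definition, all non-codewords of such a box are $h$-perfect.

Suppose two of these boxes share a codeword $x$. Each contains an $h$-perfect point on the $0$-line through $x$. These two points cannot be siblings, so they coincide, and hence the two boxes coincide.

The boxes therefore give pairwise disjoint subcubes in each retract with free arguments $J_h$. The cells they cover correspond exactly to the $0$-lines counted by $a_h$. So $a_h$ is at most the average of $D(g)2^j/k^j$ over these retracts $g$.

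Since $J_h$ is a uniform $j$-subset of $[n]$, we get $\mathbb E\,a_h\le q_j(f)$. Averaging over $h$ and using (4) proves the claim. ∎

Put $\tau=2^{j+1}t\sigma$. By (3), $\tau\le2te^{-d/24}$, so $\tau\le1/2$ for large $n$.

**Claim 2.** *Every component $K$ of type* (d) *satisfies $\sum_{y\in K^-}w(y)\ge(1-\tau)2^m$.*

*Proof.* Every clean point has weight at least $1/t$. If $|K^-|>t2^m$, the sum is therefore at least $(1-2\sigma)2^m\ge(1-\tau)2^m$.

Suppose $|K^-|\le t2^m$. Let $G_h$ be the set of $y\in K^-$ for which $K_h(y)$ is a box. Such a box is full, because every edge of the component contains a codeword. Exactly half of its points lie in $K^-$. Lemma 6 gives
$$\frac1L\sum_h|G_h|\ge2^m.$$

The $J_h^0$-faces of these boxes partition $G_h$ into groups of $2^j$ points. A group without a dirty point consists of $h$-perfect points. There are at most $2\sigma t2^m$ dirty points in $K^-$. So at least $|G_h|-\tau2^m$ points of $G_h$ are $h$-perfect. Averaging over $h$ proves the claim. ∎

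The sets $K^-$ are disjoint sets of survivors. By Claims 1 and 2, the expected total cost of type (d) is at most
$$\frac{\Lambda\bigl(\eta+(1-\eta)q_j(f)\bigr)}{1-\tau}\le\Lambda\bigl(\eta+(1-\eta)q_j(f)+2\tau\bigr). \tag{12}$$

Add (8)–(12). The error terms total $O(ne^{-d/24})\Lambda$, with an implied constant depending only on $k$ and $\eta$. Since $d=25cn+O(1)$, this is at most $e^{-cn}\Lambda$ for large $n$. This proves (7), and hence Theorem 4. ∎

## 5. Proofs of Theorems 1–3

Theorem 4 has the following immediate consequence. If every quasigroup in a family $\mathcal F$ satisfies $q_j(f)\le q$, then
$$|\mathcal F|\le 2^{(k/2)^n(\eta+(1-\eta)q+e^{-cn})}. \tag{13}$$

### Proof of Theorem 1

Apply (13) to the family of all quasigroups, with $\eta=1/2$, $j=1$ and $q=1$. This gives the upper bound, with $c_k=1/(150000\,k\ln(3k))$.

For even $k$ we use the known construction [5]. Take $\Sigma=\mathbb Z_{k/2}\times\mathbb Z_2$ and $f=x_1+\dots+x_n$. The cosets of $(\{0\}\times\mathbb Z_2)^n$ are $(k/2)^n$ disjoint subcubes. By (2), $\log Q(n,k)\ge(k/2)^n$. ∎

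**Remark.** The relative error in Theorem 1 cannot in general decay faster than exponentially. Let $4\mid k$. Fix a quasigroup $g$ of order $k/4$, and choose an arbitrary quasigroup $g_x$ of order 4 for each cell $x$ of $g$. Then $(x,y)\mapsto(g(x),g_x(y))$ is a quasigroup of order $k$. Hence $Q(n,k)\ge Q(n,4)^{(k/4)^n}$. By [1, 2], for large $n$,
$$\log Q(n,k)\ge(k/2)^n\bigl(1+n2^{-n}\log3\bigr).$$

### Proof of Theorem 2

Each subcube of an $n$-ary quasigroup meets exactly two of the $k$ retracts obtained by fixing $x_n$, and it meets each of them in a subcube. Thus $2D(n,k)\le kD(n-1,k)$. So $D(n,k)/(k/2)^n$ is nonincreasing and has a limit, which we call $\delta_k$.

By (2), $\liminf_n\log Q(n,k)/(k/2)^n\ge\delta_k$. For fixed $j$ and $\eta$, inequality (13) gives
$$\limsup_{n\to\infty}\frac{\log Q(n,k)}{(k/2)^n}\le\eta+\frac{D(j,k)}{(k/2)^j}.$$
Letting $\eta\to0$ and $j\to\infty$ shows that the two limits are equal.

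For even $k$, Theorem 1 gives $\delta_k=1$. For odd $k$ we have $D(1,k)=(k-1)/2$, so $\delta_k\le1-1/k$.

It remains to treat $k=5$. We first show that in a Latin square of order 5, two disjoint $2\times2$ subsquares cannot meet the same row. Suppose they do. After permuting columns, that row is $(a,b,u,v,e)$, and the other rows of the two subsquares have the forms
$$(b,a,*,*,*)\qquad\text{and}\qquad(*,*,v,u,*).$$
If these are the same row, its last entry is $e$, which repeats a symbol in the last column. If they are different rows, the third and fourth entries of $(b,a,*,*,*)$ must both avoid $a,b,u,v$. Both then equal $e$, which is again impossible.

Now let $n\ge2$, and take a family of disjoint subcubes of a quasigroup of order 5. They correspond to full $[n]^0$-boxes, no two of which share a codeword.

Codewords from different boxes cannot be at distance 2. If they were, take the two coordinates where they differ as column and symbol, take any third coordinate as row, and fix the rest. This would give the configuration just excluded. So codewords from different boxes are at distance at least 3.

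For each box, exactly $3(n+1)2^n$ points outside it are at distance 1 from one of its codewords. These sets of points are disjoint for different boxes. Therefore
$$D(n,5)\le\frac{5^{n+1}}{3(n+1)2^n},$$
and $\delta_5=0$. ∎

### Proof of Theorem 3

Take $\eta=1/2$ and $c=c(k,1/2)$. By (13), at most $2^{(k/2)^n(1-e^{-cn})}$ quasigroups satisfy $q_j(f)\le1-4e^{-cn}$. Since $Q(n,k)\ge2^{(k/2)^n}$, their proportion is at most
$$2^{-(k/2)^ne^{-cn}}=o(1).$$

Consider any other $f$. A $j$-retract $g$ that is not tiled has $D(g)\le(k/2)^j-1$. So the fraction of $j$-retracts of $f$ that are not tiled is at most
$$(k/2)^j\bigl(1-q_j(f)\bigr)\le4(k/2)^je^{-cn}.$$
Put $c'=c/(2+\ln k)$. For $j\le c'n$ and large $n$, the right side is at most $e^{-c'n}$. ∎
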